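\documentclass[a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\1}{\mathbf{1}}
\newcommand{\thc}{\theta_{\rm crit}}
\newcommand{\cc}{c_{\rm crit}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Short proofs for a nonlocal model]{Short proofs of the long-time behavior for a nonlocal model from directed polymers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
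We give short proofs of the one-dimensional theorems of Gu and Henderson on a nonlocal reaction-diffusion equation related to directed polymers: solutions spread on the scale $t^{2/3}$ and, on that scale, converge to a uniform density. Both proofs rest on one inequality, obtained by writing the conservation of mass in Feynman--Kac form and shifting the Brownian path. Averaging over one family of shifts gives the exponent $2/3$, and averaging over a second gives the exact constants. The uniform limit was known for the kernel $R=\delta$ and even, radially decreasing data. We obtain it for all kernels of the model and without symmetry.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the equation
\be\label{e.main}
\begin{cases}
\partial_t g=\frac12\Delta g+g\left(\langle R*g,g\rangle-R*g\right) &\text{ in }(0,\infty)\times\R,\\
g=g_0 &\text{ on }\{0\}\times\R,
\end{cases}
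\ee
in which the convolution and the $L^2$ inner product act in the space variable. Throughout,
\be\label{e.g0}
0\le g_0\in C_c(\R),\qquad \int g_0\,dx=1,\qquad \supp(g_0)\subset[-K,K],
\ee
and
\be\label{e.R}
R=\phi*\phi\quad\text{for an even probability measure $\phi$.}
\ee
Condition \eqref{e.R} covers both cases studied by Gu and Henderson \cite{GH23}, namely $\phi=\delta$ and $\phi$ a continuous function. The solution remains a probability density for all time. Its growth rate and its accumulated growth are denoted by
\[
E(t)=\langle R*g(t),g(t)\rangle\qquad\text{and}\qquad A(t)=\int_0^tE(s)\,ds.
\]

\subsubsection*{The link with directed polymers}
The averaged endpoint density of a Brownian polymer in a Gaussian environment, white in time and with spatial covariance $R$, solves the first equation of an infinite hierarchy \cite{GH21}. Replacing the multi-point densities by products closes the hierarchy and gives \eqref{e.main}. This closure has not been justified, but \eqref{e.main} does have the wandering exponent $2/3$ predicted for the polymer. That was proved for $R=\delta$ in \cite{GH21} and for continuous $R$ in \cite{GH23}, where the limiting profile for $R=\delta$ was also found.

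\subsubsection*{Outline of the results}
We reprove the one-dimensional results of \cite{GH23} at full strength. The results there for dimensions $d\ge2$ are not discussed. The argument has three parts.
\begin{enumerate}[(1)]
\item Conservation of mass says that $e^{-A(t)}$ is the survival probability of a Brownian motion killed at rate $R*g$. The killing rate has integral one at each time, so it cannot be large along most of the curves $s\mapsto as^{2/3}$. Following such a curve until time $t$ has a cost of order $t^{1/3}$. Hence $A(t)\lesssim t^{1/3}$.
\item Testing the equation against the backward heat kernel turns information on $E$ into an asymptotically sharp bound on $\|g\|_\infty$. Together with (1), this gives the $2/3$ power law.
\item Repeating (1) with curves that follow the front and then stop gives the exact asymptotics of $E$, and hence the profile.
\end{enumerate}

\subsection{Main results}

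\subsubsection{Spreading on the scale $t^{2/3}$}
The first theorem contains \cite[Theorem~1.1]{GH23}.

\begin{theorem}\label{t.decay}
Let $g$ solve \eqref{e.main} under \eqref{e.g0} and \eqref{e.R}. For every $p>0$ and all $t\ge1$,
\[
\left(\int|x|^pg(t,x)\,dx\right)^{1/p}\approx t^{2/3}
\qquad\text{and}\qquad
E(t)\approx\|g(t)\|_2^2\approx\|g(t)\|_\infty\approx t^{-2/3}.
\]
The implied constants depend only on $K$, $\phi$, and $p$.
\end{theorem}

The substance of the theorem is the following decay estimate, whose last assertion is \cite[Proposition~1.2]{GH23}.

\begin{proposition}\label{p.decay}
Under the same assumptions, for all $t>0$,
\[
A(t)\le\tfrac32t^{1/3},\qquad E(t)\le\tfrac32t^{-2/3},\qquad
\|g(t)\|_\infty\lesssim\min\{t^{-1/2},t^{-2/3}\}.
\]
The implied constant depends only on $\phi$.
\end{proposition}

The earlier proofs bound a dissipation term from below. For $R=\delta$, this is done in \cite{GH21} by a functional inequality. For continuous $R$, the proof in \cite{GH23} uses the local-in-time Harnack inequality of \cite{BHR} to compare $g$, $\phi*g$, and $R*g$, and then analyzes their level sets in two cases. Here only the sign of the dissipation is needed, and all kernels are treated together. Theorem~\ref{t.decay} and Proposition~\ref{p.decay} are proved in Section~\ref{s.law}.

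\subsubsection{The limiting profile}
Set
\[
\cc=\left(\frac32\right)^{2/3}\qquad\text{and}\qquad
\thc=\frac1{2\cc}=\frac29\cc^2=\left(\frac1{18}\right)^{1/3}.
\]

\begin{theorem}\label{t.profile}
Let $g$ solve \eqref{e.main} under \eqref{e.g0} and \eqref{e.R}. Then
\[
\lim_{t\to\infty}t^{2/3}\|g(t)\|_2^2=\lim_{t\to\infty}t^{2/3}\|g(t)\|_\infty=\thc,
\]
and
\[
\lim_{t\to\infty}t^{2/3}g(t,t^{2/3}y)=\thc\1_{[-\cc,\cc]}(y),
\]
both in $L^1(\R)$ and uniformly outside any neighborhood of $\{\pm\cc\}$.
\end{theorem}

For $R=\delta$ and $g_0$ even and radially decreasing, this is \cite[Theorem~1.3]{GH23}. Gu and Henderson expected the symmetry assumption to be removable, and they pointed to the failure of the comparison principle as an obstacle when $R\ne\delta$. Their proof first locates the upper and lower limits of $t^{2/3}E$ relative to $\thc$. It then excludes oscillations by means of sub- and supersolutions in moving frames and a stability estimate for H\"older's inequality. We compute the limit directly, with one barrier and one more use of the inequality behind Proposition~\ref{p.decay}.

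Theorem~\ref{t.profile} is proved in Section~\ref{s.profile}. Under the hypotheses of \cite{GH23}, the proof ends in Section~\ref{s.front} and quotes only the Feynman--Kac formula, the Cameron--Martin formula, and the maximum principle. Section~\ref{s.general} is needed only for the extension, and it also uses the classical spreading theorem of Aronson and Weinberger \cite{AW}.

\subsubsection*{Relation to earlier arguments}
From \cite{GH23} we take the monotonicity of $E$, the passage from decay to moments, and the explanation of $\cc$ and $\thc$ by the Fisher-KPP speed. Exponential barriers with a prescribed speed are also used there. Whatever we need of this is proved again below.

The Feynman--Kac formula and changes of drift were applied to the nonlocal Fisher-KPP equation by Penington \cite{Pen}. Lemma~\ref{l.path} is an instance of the easy half of the variational formula of Bou\'e and Dupuis \cite{BD}. Averaging over a family of power-law curves, in order to use an integral bound on a potential, is a device from Hamilton--Jacobi theory; see Cardaliaguet \cite[Section~3.1]{Car}. The test function in Lemma~\ref{l.sup} goes back to Fujita \cite{Fuj}, and Hamel and Ryzhik \cite{HR} used local averages to bound solutions of the nonlocal Fisher-KPP equation. Our contribution is the observation that, for \eqref{e.main}, these tools and the conservation of mass determine the growth rate.

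\subsection{Notation}
We write $a\lesssim b$ if $a\le Cb$ with $C$ depending at most on $K$, $\phi$, and $p$, and $a\approx b$ if $a\lesssim b\lesssim a$. The symbols $o(\cdot)$ and $\sim$ refer to large times. Norms are taken in the space variable, and $G_t(x)=(2\pi t)^{-1/2}e^{-x^2/2t}$ is the heat kernel.

The solution $g$ is the usual one: it lies in $C([0,\infty);L^1\cap L^\infty)$ and, for $t>0$, it is smooth and positive with spatial derivatives in $L^1\cap L^\infty$. Local existence follows by contraction, and blow-up is excluded by \eqref{e.linear} and Lemma~\ref{l.monotone} below.

Let $X_t=X_0+B_t$, where $B$ is a standard Brownian motion and $X_0$ is independent of $B$ with density $g_0$. Define
\[
u=\phi*g,\qquad w=R*g,\qquad \overline w(t,x)=\E\,w(t,x+X_t).
\]
At each time, all three are probability densities in $x$, bounded by $\|g(t)\|_\infty$. Since $\phi$ is even,
\be\label{e.order}
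0<E=\langle w,g\rangle=\|u\|_2^2\le\|g\|_2^2\le\|g\|_\infty.
\ee

\section{The $2/3$ power law}\label{s.law}

Since $w\ge0$, we have $\partial_tg\le\frac12\Delta g+Eg$, and the maximum principle gives
\be\label{e.linear}
g(t)\le e^{A(t)}G_t*g_0.
\ee
We begin by reducing the theorem to the proposition.

\subsection{From decay to moments: proof of Theorem~\ref{t.decay}}

\begin{proof}[Proof of Theorem~\ref{t.decay}]
Let $t\ge1$ and $y\ge2$. By \eqref{e.linear} and Proposition~\ref{p.decay},
\be\label{e.tail}
\int_{|x|\ge(K+y)t^{2/3}}g(t,x)\,dx
\le e^{\frac32t^{1/3}}\,\Pb\big(|B_t|\ge yt^{2/3}\big)
\le2e^{\frac{3-y^2}2t^{1/3}}\le2e^{\frac{3-y^2}2}.
\ee
Integrating this tail bound gives the upper bound on every moment. Next, if $\|g(t)\|_\infty\le Ct^{-2/3}$, then at least half of the mass lies in $\{|x|\ge t^{2/3}/(4C)\}$. This gives the lower bound on every moment.

By \eqref{e.order} and Proposition~\ref{p.decay}, it remains to show that $E\gtrsim t^{-2/3}$. Choose $D$ with $\phi([-D,D])\ge1/2$. By \eqref{e.tail} with $y=3$, the density $u$ has mass at least $1/4$ in $\{|x|\le(K+3+D)t^{2/3}\}$. The Cauchy--Schwarz inequality then gives $1/16\le2(K+3+D)t^{2/3}E(t)$.
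\end{proof}

\subsection{The decay estimates: proof of Proposition~\ref{p.decay}}

We use three lemmas, which are proved in Section~\ref{s.lemmas}. The second is the main one.

\begin{lemma}\label{l.monotone}
The function $E$ is nonincreasing.
\end{lemma}

\begin{lemma}\label{l.path}
For every $t>0$ and every $\gamma\in H^1(0,t)$ with $\gamma(0)=0$,
\[
A(t)\le\int_0^t\Big(\tfrac12\dot\gamma(s)^2+\overline w(s,\gamma(s))\Big)\,ds.
\]
\end{lemma}

\begin{lemma}\label{l.sup}
Let $\kappa(r)=\int e^{-z^2/4r}\phi(dz)$, which is positive, nondecreasing, and tends to $1$ as $r\to\infty$. For every $t>0$,
\[
\frac1{\|g(t)\|_\infty}\ge\int_0^t\kappa(r)^2\exp\Big\{-\int_{t-r}^tE(s)\,ds\Big\}\,dr.
\]
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{p.decay}]
Apply Lemma~\ref{l.path} with $\gamma(s)=as^{2/3}$, for which $\frac12\int_0^t\dot\gamma^2\,ds=\frac23a^2t^{1/3}$, and average over $a\in[-\frac32,\frac32]$. The mean of $a^2$ is $\frac34$, and $\overline w(s,\cdot)$ has integral one. Therefore
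\[
A(t)\le\frac{t^{1/3}}2+\frac13\int_0^t\int_{-3/2}^{3/2}\overline w(s,as^{2/3})\,da\,ds
\le\frac{t^{1/3}}2+\frac13\int_0^t\frac{ds}{s^{2/3}}=\frac32t^{1/3}.
\]
By Lemma~\ref{l.monotone}, $E(t)\le A(t)/t\le\frac32t^{-2/3}$.

For $t\le1$, \eqref{e.linear} gives $\|g(t)\|_\infty\le e^{3/2}(2\pi t)^{-1/2}$. For $t\ge1$, we keep only $r\in[\frac14t^{2/3},\frac12t^{2/3}]$ in Lemma~\ref{l.sup}. For such $r$, we have $\kappa(r)\ge\kappa(1/4)$ and $\int_{t-r}^tE\,ds\le rE(t/2)\le2$. Hence $1/\|g(t)\|_\infty\ge\frac14e^{-2}\kappa(1/4)^2t^{2/3}$.
\end{proof}

\subsection{Proofs of the three lemmas}\label{s.lemmas}

\begin{proof}[Proof of Lemma~\ref{l.monotone}]
Since $R$ is even and $g$ is a probability density,
\[
\dot E=2\langle w,\partial_tg\rangle
=-\|\partial_xu\|_2^2+2\Big(\int wg\,dx\Big)^2-2\int w^2g\,dx\le0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l.path}]
The function $v=e^{-A}g$ solves $\partial_tv=\frac12\Delta v-wv$, and $w$ is bounded and continuous on $[0,t]\times\R$. By the Feynman--Kac formula, $v(t)$ is the density at time $t$ of the process $X$ killed at rate $w$. Its total mass is $e^{-A(t)}$, so
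\[
\begin{split}
e^{-A(t)}&=\E\exp\Big\{-\int_0^tw(s,X_s)\,ds\Big\}\\
&=\E\exp\Big\{-\int_0^tw(s,X_s+\gamma(s))\,ds-\int_0^t\dot\gamma\,dB-\frac12\int_0^t\dot\gamma^2\,ds\Big\}.
\end{split}
\]
The second equality is the Cameron--Martin formula; see \cite{KS} for both formulas. Now apply Jensen's inequality, noting that the stochastic integral has mean zero.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l.sup}]
Fix $(t,x)$. For $0\le s<t$, let $r=t-s$, $q(y)=G_r(x-y)^{1/2}$, and
\[
N(s)=\int q(y)^2g(s,y)\,dy.
\]
Then $N>0$ and $N(s)\to g(t,x)$ as $s\uparrow t$. As $q^2$ solves the backward heat equation, $\dot N=EN-\int q^2gw\,dy$. We symmetrize the last integral and then use the Cauchy--Schwarz inequality with $\|q\|_2=1$:
\[
\begin{split}
\int q^2gw\,dy&=\iint\frac{q(y)^2+q(y-z)^2}2\,g(y)g(y-z)\,R(dz)\,dy\\
&\ge\langle qg,R*(qg)\rangle=\|\phi*(qg)\|_2^2
\ge\langle\phi*(qg),q\rangle^2=\langle qg,\phi*q\rangle^2.
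\end{split}
\]
Because $\phi$ is even,
\[
\phi*q(y)=q(y)\int e^{-z^2/4r}\cosh\Big(\frac{(y-x)z}{2r}\Big)\phi(dz)\ge\kappa(r)q(y).
\]
Thus $\dot N\le EN-\kappa(t-s)^2N^2$, that is, $\frac d{ds}(e^A/N)\ge\kappa(t-s)^2e^A$. Integrating over $(0,t)$ gives $e^{A(t)}/g(t,x)\ge\int_0^t\kappa(t-s)^2e^{A(s)}\,ds$, which is the claim.
\end{proof}

\section{The long time profile}\label{s.profile}

\subsection{The front and the heuristic picture}

A Fisher-KPP front with diffusivity $\frac12$ and growth rate $E$ has speed $\sqrt{2E}$. Accordingly, we define
\[
\lambda(t)=\sqrt{2E(t)}\qquad\text{and}\qquad L(t)=\int_0^t\lambda(s)\,ds.
\]
By Section~\ref{s.law}, $\lambda$ is nonincreasing and
\be\label{e.scales}
\lambda(t)\approx t^{-1/3},\qquad L(t)\approx t^{2/3}\qquad\text{ for }t\ge1.
\ee
One expects $g$ to be close to $E$ on $[-L,L]$ and negligible elsewhere. Unit mass would then force $2LE=1$, that is, $\dot L=L^{-1/2}$, which leads to $L=\cc t^{2/3}$. The following two statements make this precise.

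\begin{proposition}\label{p.limit}
As $t\to\infty$, $L(t)\sim\cc t^{2/3}$ and $E(t)\sim\thc t^{-2/3}$.
\end{proposition}

\begin{lemma}\label{l.front}
Let $a>1$, and let $f$ be any of $g$, $u$, and $\overline w$. As $t\to\infty$,
\[
t^{2/3}\sup_{|x|\ge aL(t)}f(t,x)\to0\qquad\text{and}\qquad\int_{|x|\ge aL(t)}f(t,x)\,dx\to0.
\]
\end{lemma}

We first deduce the theorem from them. The proposition is then proved in Section~\ref{s.limit} using the lemma, and the lemma is proved in Section~\ref{s.front}.

\subsection{The profile from the growth rate: proof of Theorem~\ref{t.profile}}

\begin{proof}[Proof of Theorem~\ref{t.profile}]
Substitute $r=\xi t^{2/3}$ in Lemma~\ref{l.sup}. For fixed $\xi>0$, the integrand tends to $e^{-\thc\xi}$, by Proposition~\ref{p.limit}. Fatou's lemma gives
\[
\liminf_{t\to\infty}\frac1{t^{2/3}\|g(t)\|_\infty}\ge\int_0^\infty e^{-\thc\xi}\,d\xi=\frac1\thc.
\]
With \eqref{e.order} and Proposition~\ref{p.limit}, this proves the convergence of both norms.

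Let $h(t,y)=t^{2/3}g(t,t^{2/3}y)$ and $H=\thc\1_{[-\cc,\cc]}$. We have just shown that $h\le\thc+o(1)$ uniformly. By Lemma~\ref{l.front} and Proposition~\ref{p.limit}, for each $\eps>0$, $h\to0$ on $\{|y|\ge\cc+\eps\}$, both uniformly and in $L^1$. Since $h$ and $H$ have the same integral,
\be\label{e.L1}
\|h(t)-H\|_1=2\int(h(t)-H)_+\,dy\to0.
\ee
All that remains is to show, for each small $\eps>0$, that
\be\label{e.inside}
\liminf_{t\to\infty}\min_{|y|\le\cc-\eps}h(t,y)\ge\thc.
\ee
Suppose, as in \cite{GH23}, that $R=\delta$ and that $g_0$ is even and radially decreasing. Regarding $E(t)$ as a given coefficient, the equation is local, and comparison of $g$ with its reflections shows that $g(t)$ is even and radially decreasing. The minimum in \eqref{e.inside} is then at least $\eps^{-1}\int_{\cc-\eps}^{\cc}h\,dy$, which tends to $\thc$ by \eqref{e.L1}. For general $R$ and $g_0$, we prove \eqref{e.inside} in Section~\ref{s.general}.
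\end{proof}

\subsection{The asymptotics of $E$ and $L$: proof of Proposition~\ref{p.limit}}\label{s.limit}

\begin{proof}[Proof of Proposition~\ref{p.limit}]
\textbf{Step 1: a lower bound on $2LE$.}
For each $a>1$, Lemma~\ref{l.front} and the Cauchy--Schwarz inequality give
\[
1-o(1)=\Big(\int_{-aL}^{aL}u\,dx\Big)^2\le2aL\|u\|_2^2=2aLE.
\]
Hence
\be\label{e.lower}
\liminf_{t\to\infty}2L(t)E(t)\ge1.
\ee

\textbf{Step 2: an upper bound on the time average of $2LE$.}
Fix $a>1$ and let $\beta(s)=\sup_{|x|\ge aL(s)}\overline w(s,x)$. This function is locally bounded on $[0,\infty)$, and $\beta(s)=o(s^{-2/3})$ by Lemma~\ref{l.front}. For $|y|\le L(t)$, consider the curve
\[
\gamma_y(s)=a\sgn(y)\min\{L(s),|y|\},
\]
which runs just ahead of the front and stops on reaching $ay$. While $L(s)<|y|$, the integrand in Lemma~\ref{l.path} is at most $a^2E(s)+\beta(s)$. Afterwards it equals $\overline w(s,ay)$. We integrate the inequality of that lemma over $y\in[-L(t),L(t)]$ and use $\int\overline w(s,ay)\,dy\le1$ to find
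\[
2L(t)A(t)\le\int_0^t2\big(L(t)-L(s)\big)\big(a^2E(s)+\beta(s)\big)\,ds+t.
\]
Rearranging,
\[
a^2\int_0^t2LE\,ds\le t+2(a^2-1)L(t)A(t)+2L(t)\int_0^t\beta\,ds.
\]
By \eqref{e.scales} and Proposition~\ref{p.decay}, the last term is $o(t)$ and $L(t)A(t)\lesssim t$. Letting $t\to\infty$ and then $a\downarrow1$ yields
\be\label{e.upper}
\limsup_{t\to\infty}\frac1t\int_0^t2LE\,ds\le1.
\ee

\textbf{Step 3: integration.}
Since $\dot L=\sqrt{2E}$,
\[
\frac23L(t)^{3/2}=\int_0^t\sqrt{2LE}\,ds.
\]
The right side is at least $(1-o(1))t$ by \eqref{e.lower}, and at most $(1+o(1))t$ by \eqref{e.upper} and the Cauchy--Schwarz inequality. Thus $L\sim\cc t^{2/3}$. As $\lambda$ is nonincreasing, for $0<\eps<1$,
\[
\frac{L((1+\eps)t)-L(t)}{\eps t}\le\lambda(t)\le\frac{L(t)-L((1-\eps)t)}{\eps t}.
\]
Multiplying by $t^{1/3}$ and letting $t\to\infty$ and then $\eps\to0$, we get $\lambda\sim\frac23\cc t^{-1/3}$. Hence $E=\lambda^2/2\sim\thc t^{-2/3}$.
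\end{proof}

\subsection{Decay ahead of the front: proof of Lemma~\ref{l.front}}\label{s.front}

\begin{proof}[Proof of Lemma~\ref{l.front}]
Let $M=\sup_{t,x}g$, which is finite by \eqref{e.linear} and Proposition~\ref{p.decay}. On the region $\{x\ge K+L(t)\}$, define
\[
\overline g(t,x)=Me^{-\lambda(t)(x-K-L(t))}.
\]
Since $\lambda\dot L=\frac12\lambda^2+E$ and $\dot\lambda\le0$,
\[
\partial_t\overline g-\tfrac12\Delta\overline g-E\overline g=-\dot\lambda\,(x-K-L)\,\overline g\ge0.
\]
The function $g$ is a bounded subsolution of the same linear equation. Moreover, $g\le\overline g$ when $t=0$ and when $x=K+L(t)$. By the maximum principle, and the same argument for negative $x$,
\[
g(t,x)\le Me^{-\lambda(t)(|x|-K-L(t))}\qquad\text{ for }|x|\ge K+L(t).
\]
In view of \eqref{e.scales}, both quantities in the lemma decay exponentially in $t^{1/3}$ when $f=g$.

In the other two cases, $f(t,x)=\E\,g(t,x+Z_t)$. For $u$, the variable $Z_t$ has law $\phi$. For $\overline w$, it is the sum of $X_t$ and an independent variable with law $R$. Either way, $Z_t/L(t)\to0$ in probability. On the event $|Z_t|\le\frac{a-1}2L(t)$, we apply the result for $g$ with $\frac{a+1}2$ in place of $a$. On the complement, which has probability $o(1)$, we use $\|g\|_\infty\lesssim t^{-2/3}$ and $\|g\|_1=1$.
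\end{proof}

This completes the proof of Theorem~\ref{t.profile} under the hypotheses of \cite{GH23}. It also proves, for general $R$ and $g_0$, every assertion of the theorem except \eqref{e.inside}.

\subsection{General kernels and data: proof of \eqref{e.inside}}\label{s.general}

We use the following case of the spreading theorem of \cite{AW}. If $V$ is the bounded solution of
\be\label{e.kpp}
\partial_sV=\tfrac12\Delta V+V(1-V)
\ee
with $V(0,\cdot)\in C_c(\R)$ taking values in $[0,1]$ and not identically zero, then
\be\label{e.AW}
\lim_{s\to\infty}\min_{|z|\le s}V(s,z)=1.
\ee
(The spreading speed for \eqref{e.kpp} is $\sqrt2>1$.) The point is that $g$ varies slowly, so that the kernel is asymptotically invisible.

\begin{proof}[Proof of \eqref{e.inside}]
For $t\ge1$, write Duhamel's formula on $[t-T,t]$ with $T=\frac12t^{2/3}$. On this interval, $g\lesssim t^{-2/3}$ and $|g(E-w)|\lesssim t^{-4/3}$ by Proposition~\ref{p.decay}. As $\|\partial_xG_r\|_1\le r^{-1/2}$,
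\be\label{e.grad}
\|\partial_xg(t)\|_\infty\lesssim T^{-1/2}t^{-2/3}+T^{1/2}t^{-4/3}\lesssim t^{-1}.
\ee
By dominated convergence, it follows that
\be\label{e.local}
t^{2/3}\|w(t)-g(t)\|_\infty\lesssim\int\min\{1,|z|t^{-1/3}\}\,R(dz)\to0.
\ee

Fix $\eps\in(0,1)$, choose $\sigma\in(0,1)$ with $\sigma^{2/3}\cc>\cc-\eps$, and let $\rho=(1-\eps)\thc t^{-2/3}$. For large $t$, Lemma~\ref{l.monotone}, Proposition~\ref{p.limit}, and \eqref{e.local} give $E-w\ge\rho-g$ on $[\sigma t,t]\times\R$. Hence, for any $x_0$, the function
\[
\widetilde g(s,z)=\rho^{-1}g\big(\sigma t+s/\rho,\ x_0+z/\sqrt\rho\big),\qquad0\le s\le(1-\sigma)\rho t,
\]
is a supersolution of \eqref{e.kpp}.

Let $|x|\le(\cc-\eps)t^{2/3}$, so that $x/(\sigma t)^{2/3}\in(-\cc,\cc)$. By \eqref{e.L1}, the subset of $[-\cc,\cc]$ on which $h(\sigma t,\cdot)<\thc/2$ has measure $o(1)$. We may therefore choose $x_0$ with $g(\sigma t,x_0)\ge\rho/2$ and $|x-x_0|=o(t^{2/3})$, uniformly in $x$. By \eqref{e.grad}, $\widetilde g(0,z)\ge(\frac12-C|z|)_+$ with $C$ independent of $t$ and $x$. Let $V$ solve \eqref{e.kpp} with this fixed initial datum. The comparison principle for \eqref{e.kpp} yields
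\[
g(t,x)\ge\rho\,V\big((1-\sigma)\rho t,\ \sqrt\rho\,(x-x_0)\big).
\]
The first argument of $V$ is a positive multiple of $t^{1/3}$, and the second is $o(t^{1/3})$. By \eqref{e.AW}, the left side of \eqref{e.inside} is at least $(1-\eps)\thc$. That left side can only decrease when $\eps$ decreases, so \eqref{e.inside} follows.
\end{proof}

\end{document}
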